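\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{h^\vee}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vac}{|0\rangle}
\newcommand{\tH}{\widetilde H}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
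\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The second cohomology of simple affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the second cohomology, defined by the chiral operad, of the simple affine vertex algebra of any simple Lie algebra at any complex level. It is one-dimensional when the universal affine vertex algebra is simple, and it vanishes at all other non-critical levels. At the critical level its dimension is the rank, and none of its non-zero classes preserves the grading. In particular, we prove the rigidity conjecture of Linshaw and Qi.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

Let $\g$ be a finite-dimensional simple Lie algebra of rank $\ell$, with dual Coxeter number $\hv$ and normalized invariant bilinear form $(\cdot|\cdot)$. The universal affine vertex algebra $V^k$ of level $k\in\C$ is freely generated by the currents $a\in\g$, with the $\la$-bracket
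\begin{equation}\label{eq:aff}
[a_\la b]=[a,b]+k\la(a|b)\vac\,.
\end{equation}
It is graded by assigning weight $1$ to the currents, and it has a unique maximal graded ideal $N_k$. The quotient $L_k=V^k/N_k$ is the simple affine vertex algebra. By \cite{GK07}, we have $N_k\neq0$ if and only if
\begin{equation}\label{eq:GK}
r^\vee(k+\hv)\in\mathbb Q_{\geq0}\setminus\{1,\tfrac12,\tfrac13,\dots\}\,,
\end{equation}
where $r^\vee$ is the lacing number of $\g$. These levels include the non-negative integers, the admissible levels, the critical level $-\hv$, and infinitely many others.

Replacing $k$ by $k+\eps$, where $\eps^2=0$, we obtain a first-order deformation of $V^k$ which preserves the grading. Such deformations of a vertex algebra are classified by the space $H^2_{1/2}$ of Huang \cite{Hua14}, which was computed for $V^k$ by Kovalchuk and Qi \cite{KQ24}. For the simple quotients, Linshaw and Qi \cite{LQ26} conjectured that
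\begin{equation}\label{eq:LQ}
H^2_{1/2}(L_k,L_k)=0\qquad\text{whenever}\quad N_k\neq0\,.
\end{equation}
They proved this for positive integer $k$, and for $\g=\mathfrak{sl}_2$, $k=-4/3$, by computing with explicit singular vectors. The case of $\mathfrak{sl}_2$ at all admissible levels is contained in \cite{PR26}. For general $\g$ and $k$, generators of the ideal $N_k$ are not available.

The deformations of a vertex algebra $V$, graded or not, are governed by the chiral operad $P^\ch$ of Beilinson and Drinfeld \cite{BD04}, in the algebraic form given to it by Bakalov, De Sole, Heluani and Kac \cite{BDSHK19}; see also \cite{Tam02}. The product of $V$ is an odd element $X$, with $[X,X]=0$, of the Lie superalgebra associated to $P^\ch$, and $\ad X$ defines the cohomology $H^\bullet(V)$. If $V$ is graded, the space $H^2_{1/2}(V,V)$ is the component of degree $0$ of $H^2(V)$. A chiral operation is evaluated on rational functions, and the filtration by their poles compares the cohomology of $V$ with that of simpler structures. This approach was applied to freely generated vertex algebras in \cite{BDSK21}, and to chiral quantizations in \cite{BN26}.

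In the present paper, we apply it to the vertex algebras $L_k$. We prove the conjecture \eqref{eq:LQ} for all $\g$ and $k$ (see Theorem \ref{thm:LQ}), and we compute the whole second cohomology:
\begin{equation}\label{eq:main}
\dim H^2(L_k)=
\begin{cases}
1 & \text{if } N_k=0\,,\\
0 & \text{if } N_k\neq0 \text{ and } k\neq-\hv\,,\\
\ell & \text{if } k=-\hv
\end{cases}
\end{equation}
(see Theorems \ref{thm:noncrit} and \ref{thm:crit}). Thus, the conjecture remains true for deformations that do not preserve the grading, with the single exception of the critical level.

We start by evaluating chiral cocycles on currents and on functions without poles. This is the first step of the pole filtration, and it maps $H^2(L_k)$ to the cohomology of the current Lie conformal algebra, with a kernel described by homomorphisms $N_k\to L_k$ (see Proposition \ref{prop:exact}). In degree $0$, the only possible image is a change of the level. It is excluded by a short argument, which needs no information about $N_k$: we apply the Sugawara identity over $\C[\eps]/(\eps^2)$ to the lowest weight space of the ideal (see Proposition \ref{prop:level}). This already gives \eqref{eq:LQ}.

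At the critical level, the cohomology of the currents is infinite-dimensional. We realize all its classes by explicit elements of the chiral operad (see Proposition \ref{prop:twist}), and we show that the Poisson bracket on the center of $V^{-\hv}$ prevents them from descending to the simple quotient. Here we rely on theorems of Feigin--Frenkel, Frenkel--Gaitsgory and Frenkel--Teleman, which are stated in Section \ref{sec:center}. The $\ell$ classes that remain are obtained by assigning constant values to the generators of the center.

As an application, we list the deformations of $L_k$ over any local Artinian algebra (see Theorem \ref{thm:artin}). We also show that the level cannot move inside a larger self-dual vertex operator algebra (see Corollary \ref{cor:ext}). We do not compute $H^n(L_k)$ for $n\geq3$.

All vector spaces in this paper are over $\C$, and all vertex algebras are purely even. The letter $\eps$ always denotes a parameter with $\eps^2=0$.

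\section{Preliminaries on cohomology and affine vertex algebras}\label{sec:2}

\subsection{The chiral operad and extensions}\label{sec:operad}

Let $V$ be a vertex algebra with translation operator $\dd$ and fields $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. Denote by $\mathcal O_n$ the algebra of Laurent polynomials in the differences $z_i-z_j$, $1\leq i<j\leq n$. The space $P^\ch(n)$ of \cite[Sect.~6.3]{BDSHK19} consists of the maps
\[
V^{\otimes n}\otimes\mathcal O_n\longrightarrow V[\la_1,\dots,\la_n]\big/\langle\dd+\la_1+\dots+\la_n\rangle
\]
that are linear over the translation invariant differential operators. On the source, $z_i-z_j$ acts by multiplication, and $\dd_{z_i}$ acts as $\dd$ on the $i$-th factor minus the derivative of the function. On the target, they act as $\dd_{\la_j}-\dd_{\la_i}$ and $-\la_i$, respectively.

The $n$-cochains of $V$ are the $S_n$-invariant elements of $P^\ch(n)$, formed for the space $V$ with reversed parity. The product of $V$ is the $2$-cochain
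\begin{equation}\label{eq:X}
X(a,b;f(z_2-z_1))=\Res_z\,e^{\la_1z}f(z)\,Y(a,z)b\,.
\end{equation}
For $Z\in P^\ch(2)$, the composition with $X$ is given by
\begin{equation}\label{eq:comp}
(Z\circ_1X)(a,b,c;f)=\Res_z\,e^{\la_1z}\,Z_{\la_1+\la_2,\la_3}\big(Y(a,z)b,\,c\,;f(z_2-z,z_2,z_3)\big)\,,
\end{equation}
where $f$ is expanded as a Laurent series in $z$. For $2$-cochains $Z,Z'$, one lets $Z\Box Z'$ be the sum of the translates of $Z\circ_1Z'$ by the inverses of the $(2,1)$-shuffles, and $[Z,Z']=Z\Box Z'+Z'\Box Z$. We have $X\Box X=0$ by \cite[Thm.~6.12]{BDSHK19}.

The differential $\ad X$ defines the cohomology $H^n(V,M)$ with coefficients in a $V$-module $M$, and we write $H^n(V)=H^n(V,V)$. Modules carry a compatible operator $\dd$, and their homomorphisms commute with it. By \cite[Thm.~7.6]{BDSHK19}, the space $H^2(V,M)$ classifies the $\C[\dd]$-split extensions of non-unital vertex algebras
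\begin{equation}\label{eq:ext}
0\to M\to E\to V\to0\,,
\end{equation}
in which all products of two elements of $M$ vanish.

\begin{lemma}\label{lem:unit}
Suppose that $V$ is the direct sum of\/ $\C\vac$ and a free $\C[\dd]$-module. Then an extension \eqref{eq:ext} is $\C[\dd]$-split if and only if $E$ has a vacuum vector. In this case, there is a splitting that preserves the vacuum.
\end{lemma}
\begin{proof}
A splitting gives a lift $e$ of $\vac$ with $\dd e=0$. By sesquilinearity $[e_\la\,\cdot\,]=0$, so $Y(e,z)$ is a constant operator $u$ commuting with $\dd$ and with all fields, and $Y(ue,z)=u^2$. The operator $u-1$ maps $E$ to $M$ and $M$ to $0$. Hence $2u-u^2=1$, and $2e-ue$ is a vacuum vector. Conversely, given a vacuum vector of $E$, we obtain a splitting by lifting a basis of the free summand.
\end{proof}

From now on, we represent classes in $H^2(V,M)$ by cocycles coming from splittings that preserve the vacuum. For $M=V$, let $\eps$ act on $E$ as the composition $E\to V=M\subset E$. Then $E$ becomes a vertex algebra, free over $\C[\eps]$, that is, a first-order deformation of $V$.

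\subsection{Degrees of cochains}\label{sec:deg}

Let $V$ and $M$ be graded, and assign weight $1$ to $\dd$ and to the $\la_i$. A $1$-cochain has \emph{degree} $\delta$ if it raises weights by $\delta$. A $2$-cochain has degree $\delta$ if its value on $(a,b;(z_2-z_1)^n)$ has weight $\Delta_a+\Delta_b-n-1+\delta$, where $\Delta_a,\Delta_b$ are the weights of $a,b$.

Since $X$ has degree $0$, the homogeneous components of a cocycle are cocycles, and those of a coboundary are coboundaries. We denote by $H^2(V,M)_\delta$ the subspace of classes of cocycles of degree $\delta$. The space $H^2(V)_0$ classifies the graded first-order deformations of $V$. So does $H^2_{1/2}(V,V)$, by \cite{Hua14}, and we identify the two.

\subsection{Affine vertex algebras}\label{sec:affine}

The level in \eqref{eq:aff} can be any element $K$ of a commutative algebra $A$. The resulting vertex algebra $V^K$ over $A$ is identified with $U(t^{-1}\g[t^{-1}])\otimes A$, and the action of the zero modes $\g$ on it does not depend on $K$. Any currents satisfying \eqref{eq:aff} with level $K$, in a vertex algebra over $A$, define a homomorphism from $V^K$.

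Let $\{u^\alpha\}$ be an orthonormal basis of $\g$, and let $\Delta$ be the grading operator. The Sugawara identity states that on $V^K$ we have
\begin{equation}\label{eq:sug}
\Omega+2\sum_\alpha\sum_{m>0}u^\alpha_{(-m)}u^\alpha_{(m)}=2(K+\hv)\Delta\,,
\qquad
\Omega=\sum_\alpha u^\alpha_{(0)}u^\alpha_{(0)}\,.
\end{equation}
It holds for every $K$, because both sides are polynomial in $K$.

In Sections \ref{sec:3} and \ref{sec:4}, we let $V=V^k/I$, where $I$ is a proper ideal. For $k\neq-\hv$, every ideal is graded by \eqref{eq:sug}. For $k=-\hv$, we only allow $I=0$ and $I=N_k$. We let $M$ be one of the modules $V$ and $L_k$.

Lemma \ref{lem:unit} applies to $V$, since $\dd$ is injective in positive weights. For $I=0$, this follows from the PBW theorem. In the other cases, note that $\Ker\dd$ consists of central elements. A central element of positive weight contradicts \eqref{eq:sug} if $k\neq-\hv$, and it generates a proper graded ideal if $V=L_k$.

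\subsection{Cohomology of the current Lie conformal algebra}\label{sec:cur}

Let $\Cur\g=\C[\dd]\otimes\g$, with $[a_\la b]=[a,b]$. We recall from \cite{BKV99} the description of its cohomology with coefficients in $M$. The \emph{basic complex} $\tC^\bullet(M)$ is the complex of continuous cochains of the Lie algebra $\g[t]$. A cochain $\gamma$ is written as the polynomial
\[
\gamma_{\la_1,\dots,\la_n}(a_1,\dots,a_n)=\sum_{m_1,\dots,m_n\geq0}
\frac{\la_1^{m_1}\cdots\la_n^{m_n}}{m_1!\cdots m_n!}\,\gamma(a_1t^{m_1},\dots,a_nt^{m_n})\,,
\]
and $\dd$ acts on it as $\dd+\la_1+\dots+\la_n$. The complex is the direct sum of its components of weight $w\geq0$, which are finite-dimensional in each cohomological degree. We denote its cohomology by $\tH^\bullet(M)=\bigoplus_w\tH^\bullet(M)[w]$.

The cohomology $H^\bullet(\Cur\g,M)$ is that of the quotient $\tC^\bullet(M)/\dd\tC^\bullet(M)$. For $n\geq1$, there is an exact sequence
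\begin{equation}\label{eq:les}
0\to\Coker\big(\dd|_{\tH^n(M)}\big)\to H^n(\Cur\g,M)\to\Ker\big(\dd|_{\tH^{n+1}(M)}\big)\to0\,,
\end{equation}
where the first map preserves weights and the second lowers them by $1$. In agreement with Section \ref{sec:deg}, we denote by $H^2(\Cur\g,M)_\delta$ the component of weight $\delta+1$.

Since $\g$ acts semisimply on $M$, the Hochschild--Serre theorem gives
\begin{equation}\label{eq:HS}
\tH^\bullet(M)=H^\bullet(\g)\otimes H^\bullet(\g[t],\g;M)\,.
\end{equation}
The relative cochains form a $\dd$-invariant subcomplex. Recall also that $H^1(\g)=H^2(\g)=0$ and $H^3(\g)=\C$.

\section{Restriction of chiral cocycles to the currents}\label{sec:3}

\subsection{The restriction map}

Given an extension \eqref{eq:ext}, choose linear lifts $\tilde a\in E$ of the currents, and define $\omega_\la(a,b)\in M[\la]$ by
\begin{equation}\label{eq:omega}
[\tilde a_\la\tilde b]=\widetilde{[a,b]}+k\la(a|b)\vac+\omega_\la(a,b)\,.
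\end{equation}
By skewsymmetry and the Jacobi identity, $\omega$ is a $2$-cocycle of $\Cur\g$. A change of the lifts adds an arbitrary coboundary to it. Thus we obtain a linear map
\[
\rho\colon H^2(V,M)\longrightarrow H^2(\Cur\g,M)\,.
\]
In operadic terms, $\rho$ sends a cocycle $Z$ to $Z(a,b;1)$, its value on the function without poles $f=1$. In particular, $\rho$ commutes with taking homogeneous components.

\begin{proposition}\label{prop:exact}
There is an exact sequence
\begin{equation}\label{eq:exact}
\Der(V^k,M)\longrightarrow\Hom_{V^k}(I,M)\longrightarrow H^2(V,M)\stackrel{\rho}{\longrightarrow}H^2(\Cur\g,M)\,,
\end{equation}
where the first map is the restriction to $I$. All maps are compatible with degrees.
\end{proposition}
\begin{proof}
Since $I$ acts by zero on $M$, a derivation $V^k\to M$ restricts to a module homomorphism on $I$. For the same reason, the graph $\{(x,-f(x))\,|\,x\in I\}$ of a homomorphism $f\colon I\to M$ is an ideal of the trivial extension $V^k\ltimes M$. The quotient $E_f$ is an extension of $V$ by $M$, and this defines the second map. It comes with a homomorphism $V^k\to E_f$ whose restriction to $I$ is $f$. Hence $\rho(E_f)=0$.

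Conversely, let $\rho(E)=0$. We can choose the lifts in \eqref{eq:omega} so that $\omega=0$. They define a homomorphism $V^k\to E$ lifting the projection to $V$. Its restriction $f$ to $I$ takes values in $M$, and the induced map $V^k\ltimes M\to E$ identifies $E_f$ with $E$.

Finally, two homomorphisms $V^k\to E_f$ lifting the projection differ by a derivation $V^k\to M$, and any derivation occurs. The extension $E_f$ is trivial if and only if one of these homomorphisms vanishes on $I$, that is, if and only if $f$ extends to a derivation.
\end{proof}

\subsection{The cocycles of degree zero}

The change of the level corresponds to the cocycle
\[
\omega^0_\la(a,b)=\la(a|b)\vac\,.
\]

\begin{lemma}\label{lem:low}
For every $k$, we have $\tH^\bullet(M)[0]=H^\bullet(\g)$ and $\tH^\bullet(M)[1]=0$. The space $H^2(\Cur\g,M)_0$ is one-dimensional, and it is spanned by the class of\/ $\omega^0$.
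\end{lemma}
\begin{proof}
The relative cochains of weight $0$ are the multiples of $\vac$. Those of weight $1$ form the space $(M_1)^\g\oplus\Hom_\g(\g t,M_0)$, which is zero. The first claim now follows from \eqref{eq:HS}, and \eqref{eq:les} gives $\dim H^2(\Cur\g,M)_0=1$.

Suppose that $\omega^0$ is the coboundary of a map $\psi\colon\g\to M_1$. Then $M_1\neq0$, so $M_1=\g$. Comparing the terms constant in $\la$, we see that $\psi$ is a derivation of $\g$, hence it is inner. The coefficient of $\la$ in its coboundary is, up to sign, $k(\psi a|b)+k(a|\psi b)=0$. This is a contradiction.
\end{proof}

\section{Ideals and deformations of the level}\label{sec:4}

\subsection{The obstruction}

The next proposition is a first-order version of the classical use of the Casimir operator to locate singular vectors (cf.\ \cite{KK79}). We state it in the generality needed in Section \ref{sec:app}.

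\begin{proposition}\label{prop:level}
Let $E$ be a graded first-order deformation of a graded vertex algebra $U$. Let $c\in\C$, and let $\varphi\colon V^{k+c\eps}\to E$ be a graded homomorphism of vertex algebras over $\C[\eps]$. Suppose that its reduction $\bar\varphi\colon V^k\to U$ is non-zero and not injective, and that the image of\/ $\bar\varphi$ is a direct summand of\/ $U$ as a graded $\hg$-module. Then $c=0$.
\end{proposition}
\begin{proof}
Let $n\geq1$ be the lowest weight occurring in $\Ker\bar\varphi$, and let $v\neq0$ be an element of the kernel of weight $n$. We regard $v$ as an element of $V^{k+c\eps}=V^k\oplus\eps V^k$. Then $\varphi(v)=\eps w$ for some $w\in U_n$. Choose $u\in V^k$ of weight $n$ such that $\bar\varphi(u)$ is the projection of $w$ to the image of $\bar\varphi$.

Let $a\in\g$ and $m>0$. Since $\Ker\bar\varphi$ vanishes in weight $n-m$, we have $a_{(m)}v=\eps y$ in $V^{k+c\eps}$, for some $y\in V^k$. Applying $\varphi$, we get $\bar\varphi(y)=a_{(m)}w$. After projecting to the image, this becomes $\bar\varphi(y)=\bar\varphi(a_{(m)}u)$. As $\bar\varphi$ is injective in weight $n-m$, we conclude that $y=a_{(m)}u$ in $V^k$.

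Hence, the vector $v-\eps u\in V^{k+c\eps}$ is annihilated by all positive modes of the currents. By \eqref{eq:sug},
\[
\Omega(v-\eps u)=2n(k+\hv+c\eps)(v-\eps u)\,.
\]
The operator $\Omega$ does not depend on $\eps$. Therefore, letting $\Omega'=\Omega-2n(k+\hv)$, we have in $V^k$
\[
\Omega'v=0\,,\qquad \Omega'u=-2nc\,v\,.
\]
By Weyl's theorem, $\Omega'$ is diagonalizable on each weight space of $V^k$, so its kernel and image have zero intersection. Thus $c=0$.
\end{proof}

\begin{corollary}\label{cor:level}
If $I\neq0$, then $\rho$ vanishes on $H^2(V)_0$.
\end{corollary}
\begin{proof}
Let $E$ be a graded deformation of $V$. By Lemma \ref{lem:low}, the currents have lifts of weight $1$ for which $\omega=c\,\omega^0$ in \eqref{eq:omega}. They define a graded homomorphism $V^{k+c\eps}\to E$, whose reduction is the projection $V^k\to V$. Proposition \ref{prop:level} gives $c=0$.
\end{proof}

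\subsection{Graded deformations}

We can now prove the conjecture of Linshaw and Qi.

\begin{theorem}\label{thm:LQ}
Let\/ $\g$ be a simple Lie algebra and let $k\in\C$. Then
\[
\dim H^2_{1/2}(L_k,L_k)=
\begin{cases}
1 & \text{if } N_k=0\,,\\
0 & \text{if } N_k\neq0\,.
\end{cases}
\]
\end{theorem}
\begin{proof}
The image of a homomorphism $N_k\to L_k$ of degree $0$ is a graded ideal of $L_k$ which does not contain $\vac$. Hence every such homomorphism is zero, and $\rho$ is injective on $H^2(L_k)_0$ by Proposition \ref{prop:exact}. If $N_k\neq0$, we conclude by Corollary \ref{cor:level}. If $N_k=0$, we conclude by Lemma \ref{lem:low}, since $\rho$ sends the deformation $V^{k+\eps}$ to the class of $\omega^0$.
\end{proof}

\subsection{Non-critical levels}

The following vanishing is of Casselman--Osborne type. For the vacuum module, it is contained in \cite{FT06}.

\begin{lemma}\label{lem:casimir}
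If $k\neq-\hv$, then $\tH^\bullet(M)=H^\bullet(\g)$. Consequently, $H^1(\Cur\g,M)=0$, and $H^2(\Cur\g,M)$ is spanned by the class of\/ $\omega^0$.
\end{lemma}
\begin{proof}
Consider the category of graded $\hg$-modules $Q$ of level $k$, with finite-dimensional components and with grading bounded below. The right-hand side of \eqref{eq:sug} minus the left-hand side is an endomorphism $\Theta$ of $Q$, which commutes with all morphisms. We claim that $\Theta$ acts on $H^q(\g[t],\g;Q)[w]$ as the scalar $2(k+\hv)w$.

For $q=0$ this is clear, because the left-hand side of \eqref{eq:sug} annihilates $Q^{\g[t]}$. In general, embed $Q$ in the graded module $Q^\sharp$ of level $k$ coinduced from its restriction to $\g[t^{-1}]$. The module $Q^\sharp$ lies in the same category. It is cofree over $t\g[t]$, so its relative cohomology vanishes in positive degrees. For $q\geq1$, the connecting map
\[
H^{q-1}(\g[t],\g;Q^\sharp/Q)\longrightarrow H^q(\g[t],\g;Q)
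\]
is therefore surjective, and the claim follows by induction.

Since $\Theta=0$ on $M$, its relative cohomology has weight $0$. It remains to apply \eqref{eq:HS}, Lemma \ref{lem:low} and \eqref{eq:les}.
\end{proof}

\begin{theorem}\label{thm:noncrit}
Let $k\neq-\hv$.
\begin{enumerate}[(a)]
\item The space $H^2(V^k)$ is one-dimensional, spanned by the class of\/ $V^{k+\eps}$.
\item For every proper ideal $I\neq0$, we have $H^2(V^k/I)\simeq\Hom_{V^k}(I,V^k/I)$.
\item If $N_k\neq0$, then $H^2(L_k)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Claim (a) follows from Lemma \ref{lem:casimir} and Proposition \ref{prop:exact} with $I=0$.

Let $I\neq0$ and $M=V$. By Lemma \ref{lem:casimir}, the target of $\rho$ has degree $0$. Hence the image of a cocycle is the same as the image of its component of degree $0$, and $\rho=0$ by Corollary \ref{cor:level}. A derivation $V^k\to M$ is determined by its restriction to the currents, which is a $1$-cocycle of $\Cur\g$. Since $H^1(\Cur\g,M)=0$, it has the form $x\mapsto m_{(0)}x$ with $m\in M$, and so it vanishes on $I$. Claim (b) now follows from \eqref{eq:exact}.

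By \eqref{eq:sug}, every homomorphism $N_k\to L_k$ has degree $0$. It is zero, as we saw in the proof of Theorem \ref{thm:LQ}. This proves (c).
\end{proof}

\begin{example}
The vertex algebras $L_{-2}(D_4)$, $L_{-3}(E_6)$, $L_{-4}(E_7)$ and $L_{-6}(E_8)$ have non-admissible levels, with $k+\hv=4,9,14,24$. By \eqref{eq:GK} and Theorem \ref{thm:noncrit}(c), their second cohomology vanishes.
\end{example}

\section{Chiral cocycles associated to conformal derivations}\label{sec:5}

In this section $V$ is an arbitrary vertex algebra. We construct $2$-cocycles by inserting additional poles in the element $X$. This is an infinitesimal version of twisting a vertex algebra by a bicharacter or a smash product \cite{Bor01,Li07}.

\subsection{Conformal derivations}

\begin{definition}
A \emph{conformal derivation} of $V$ is a linear map $D_\mu\colon V\to V[\mu]$ such that $D_\mu\dd=(\dd+\mu)D_\mu$ and
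\begin{equation}\label{eq:confder}
D_\mu\big(Y(a,z)b\big)=e^{\mu z}\,Y(D_\mu a,z)b+Y(a,z)D_\mu b\,.
\end{equation}
\end{definition}

For example, $[s_\mu\,\cdot\,]$ is a conformal derivation for every $s\in V$. Note that $D_\mu\vac=0$.

Fix conformal derivations $D^1,\dots,D^\ell$, and a matrix $p=(p_{ij})$ with
\begin{equation}\label{eq:p}
p_{ij}(z)\in z^{-1}\C[z^{-1}]\,,\qquad p_{ij}(z)=p_{ji}(-z)\,.
\end{equation}
For $r\neq s$, define an endomorphism of $V^{\otimes n}\otimes\mathcal O_n$ by
\begin{equation}\label{eq:R}
R_{rs}=\sum_{i,j}\big(D^i_{-\dd_{z_r}}\big)_r\,\big(D^j_{-\dd_{z_s}}\big)_s\;p_{ij}(z_s-z_r)\,.
\end{equation}
Here the outer subscripts indicate the tensor factors. The derivatives are applied to $p_{ij}$ only, and the resulting functions act by multiplication. By \eqref{eq:p}, we have $R_{rs}=R_{sr}$.

The operator $R_{rs}$ commutes with the action of differential operators. Indeed, since $[\dd,D_\mu]=-\mu D_\mu$, its commutator with $\dd$ on the $r$-th factor is obtained by applying $\dd_{z_r}$ to $p_{ij}$. This is also its commutator with the derivative in $z_r$. The same holds for the $s$-th factor.

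\subsection{The cocycles $X^p$}

\begin{proposition}\label{prop:twist}
The map $X^p=X\circ R_{12}$ is a $2$-cocycle of\/ $V$.
\end{proposition}
\begin{proof}
By the above observations, $X^p$ is an $S_2$-invariant element of $P^\ch(2)$. Since $R_{12}$ involves only the first two factors and the variable $z_2-z_1$, we have
\[
X\circ_1X^p=(X\circ_1X)\circ R_{12}\,.
\]
To compute $X^p\circ_1X$, we use \eqref{eq:comp} with $Z=X^p$, and we apply \eqref{eq:confder} with $\mu=-\dd_{z_2}$ to $Y(a,z)b$. The second summand of \eqref{eq:confder} produces $R_{23}$. In the first summand, the operator $e^{-z\dd_{z_2}}$ turns $p_{ij}(z_3-z_2)$ into the expansion of $p_{ij}(z_3-z_1)$ at $z_1=z_2-z$. Hence
\[
X^p\circ_1X=(X\circ_1X)\circ(R_{13}+R_{23})\,.
\]
The operator $R=R_{12}+R_{13}+R_{23}$ commutes with $S_3$. Summing over the shuffles, we get $[X,X^p]=(X\Box X)\circ R=0$.
\end{proof}

By \eqref{eq:X} and \eqref{eq:R}, the corresponding correction to the $\la$-bracket is
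\begin{equation}\label{eq:Xp}
X^p(a,b;1)=\Res_z\,e^{\la z}\sum_{i,j}Y\big(D^i_{\dd_z}a,z\big)\big(D^j_{-\dd_z}b\big)\,p_{ij}(z)\,,
\end{equation}
where again the derivatives act only on $p_{ij}$.

We let $\hat p(\la)=\Res_ze^{\la z}p(z)$. The map $p\mapsto\hat p$ is a bijection from the matrices \eqref{eq:p} to the polynomial matrices satisfying
\begin{equation}\label{eq:skew}
\hat p_{ij}(\la)=-\hat p_{ji}(-\la)\,.
\end{equation}

\section{The critical level}\label{sec:6}

In this section we write $V=V^{-\hv}$ and $L=L_{-\hv}$.

\subsection{The center and its differential forms}\label{sec:center}

Let $\z=V^{\g[t]}$ be the center of $V$, and let $\m\subset\z$ be the ideal of elements of positive weight. Identify $V^{-\hv+\hbar}$ with $V[\hbar]$. If one of the elements $v,v'\in V$ is central, their $\la$-bracket in $V^{-\hv+\hbar}$ is divisible by $\hbar$, and we let
\[
\{v_\la v'\}=\hbar^{-1}[v_\la v']\,\big|_{\hbar=0}\,.
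\]
This bracket is skewsymmetric. For $s\in\z$, the map $\{s_\mu\,\cdot\,\}$ is a conformal derivation of $V$.

We will use the following known results. Denote by $d_1,\dots,d_\ell\geq2$ the degrees of the basic invariant polynomials of $\g$.

\begin{enumerate}[(F1)]
\item (\cite{FF92}; see also \cite{Fre07}.) The algebra $\z$ is the polynomial algebra in the elements $\dd^nS_i$, for $n\geq0$ and $1\leq i\leq\ell$, where $S_i$ has weight $d_i$. With the bracket $\{\cdot_\la\cdot\}$, it is the classical principal $W$-algebra of the Langlands dual Lie algebra ${}^L\g$.

\item (\cite{EF01,FG04}.) The $\z$-module $V$ is free, and $L=V/\m V$.

\item (\cite{FT06}.) The algebra $H^\bullet(\g[t],\g;V)=\Ext^\bullet(V,V)$, with the Yoneda product, is the algebra of differential forms of $\z$. The form $dS_i$ is the class of the cocycle $a\mapsto\{a_\la S_i\}$.
\end{enumerate}

Define a polynomial matrix $\Pi(\la)$ by
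\begin{equation}\label{eq:Pi}
\{{S_i}_\la S_j\}\equiv\Pi_{ij}(\la)\vac\mod\m[\la]\,.
\end{equation}

\begin{lemma}\label{lem:Pi}
We have $\Pi(0)=0$ and $\det\Pi(\la)\neq0$.
\end{lemma}
\begin{proof}
Comparing weights, we see that $\Pi_{ij}$ is a multiple of $\la^{d_i+d_j-1}$. A change of homogeneous generators multiplies $\Pi$ on both sides by invertible matrices. By (F1), we may therefore use the standard generators of the $W$-algebra. They correspond to a homogeneous basis $\{q_i\}$ of the centralizer of $f$, where $\{e,h,f\}$ is a principal $\mathfrak{sl}_2$-triple in ${}^L\g$.

For these generators, $\Pi_{ij}=0$ unless $d_i=d_j$. In the latter case, $\Pi_{ij}$ equals $(q_i|(\ad e)^{2d_i-2}q_j)\la^{2d_i-1}$, up to a non-zero factor depending on $d_i$ (see \cite{DSKV16}). This pairing is non-degenerate by the representation theory of $\mathfrak{sl}_2$.
\end{proof}

Let $T=\m/\m^2$. It is a free $\C[\dd]$-module, whose basis we also denote by $dS_1,\dots,dS_\ell$.

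\begin{lemma}\label{lem:critcur}
We have $H^\bullet(\g[t],\g;L)=\bigwedge^\bullet T$. In particular, $L^{\g[t]}=\C\vac$ and $\tH^1(L)=T$. Moreover, as a graded vector space,
\begin{equation}\label{eq:critcur}
H^2(\Cur\g,L)\simeq\C\,\omega^0\oplus\Big({\textstyle\bigwedge^2}T\big/\dd\,{\textstyle\bigwedge^2}T\Big)\,.
\end{equation}
\end{lemma}
\begin{proof}
By (F2), the relative cochains with values in $V$ form a complex of free graded $\z$-modules, and its reduction modulo $\m$ is the relative complex of $L$. By (F3), its cohomology is free over $\z$ as well. The first claim follows from the K\"unneth spectral sequence, which is finite in each weight.

The operator $\dd$ acts by derivations of the Yoneda product, since it is induced by a derivation of $\hg$ preserving $\g[t]$. It sends $ds$ to $d(\dd s)$, by sesquilinearity. Hence it acts on $\bigwedge^qT$ in the natural way, and it is injective there for $q\geq1$. Formula \eqref{eq:critcur} now follows from \eqref{eq:les}, \eqref{eq:HS} and Lemma \ref{lem:low}.
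\end{proof}

\subsection{Brackets with the center}

Let $E$ be an extension of $V$ by the module $L$, and choose lifts $\widetilde S_l\in E$ of the elements $S_l$. For $a\in\g$, we have
\begin{equation}\label{eq:theta}
[\tilde a_\la\widetilde S_l]\in L[\la]\,.
\end{equation}
Since $S_l$ acts by zero on $L$, this expression does not depend on the lift $\tilde a$. For the same reason, the Jacobi identity shows that it is a basic $1$-cocycle. A change of $\widetilde S_l$ adds a coboundary to it. Denote its class by $\theta_l(E)\in\tH^1(L)=T$. We obtain a linear map
\[
\theta=(\theta_1,\dots,\theta_\ell)\colon H^2(V,L)\longrightarrow T^{\oplus\ell}\,.
\]

\begin{proposition}\label{prop:theta}
The map $\theta$ is injective.
\end{proposition}
\begin{proof}
Let $\kappa\in H^2(V,L)$ be the image of the class of $V^{-\hv+\eps}$ under the projection of coefficients $V\to L$. By (F3),
\begin{equation}\label{eq:theta1}
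\theta_l(\kappa)=dS_l\,.
\end{equation}

Next, apply Proposition \ref{prop:twist} to $D^i_\mu=\{{S_i}_\mu\,\cdot\,\}$, and let $\xi(p)\in H^2(V,L)$ be the image of $X^p$. We compute \eqref{eq:Xp} modulo $\m V$, for $a\in\g$ and $b=S_l$. By \eqref{eq:Pi} and the identity $Y(v,z)\vac=e^{z\dd}v$, it is equal to
\[
\Res_z\,e^{(\la+\dd)z}\sum_{i,j}\big(D^i_{\dd_z}a\big)\,\Pi_{jl}(-\dd_z)\,p_{ij}(z)\,.
\]
Integration by parts replaces $\dd_z$ with $-\la-\dd$, and skewsymmetry gives $D^i_{-\la-\dd}\,a=-\{a_\la S_i\}$. Hence, the above expression becomes
\[
-\sum_{i,j}\hat p_{ij}(\la+\dd)\,\Pi_{jl}(\la+\dd)\,\{a_\la S_i\}\,.
\]
Since $\dd$ acts on basic $1$-cochains as $\la+\dd$, this means that
\begin{equation}\label{eq:theta2}
\theta_l(\xi(p))=-\sum_i(\hat p\,\Pi)_{il}(\dd)\,dS_i\,.
\end{equation}
By \eqref{eq:theta1} and \eqref{eq:theta2}, the equation $\theta(c\kappa+\xi(p))=0$ is equivalent to $\hat p\,\Pi=c\cdot\mathrm{Id}$. By Lemma \ref{lem:Pi}, it implies $c=0$ and $p=0$.

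It remains to prove that every class has the form $c\kappa+\xi(p)$. By Proposition \ref{prop:exact} with $I=0$, the map $\rho$ is injective on $H^2(V,L)$. Thus the map
\begin{equation}\label{eq:count}
(c,p)\longmapsto\rho(c\kappa+\xi(p))\in H^2(\Cur\g,L)
\end{equation}
is injective, and it suffices to compare dimensions in each weight.

The space $T^{\otimes2}/\dd T^{\otimes2}$ has the basis $\dd^ndS_i\otimes dS_j$, where $n\geq0$. We identify this element with the matrix having the single entry $\la^n$ in position $(i,j)$. The transposition of factors then becomes $A_{ij}(\la)\mapsto A_{ji}(-\la)$. Hence, the second summand of \eqref{eq:critcur} is the space of matrices \eqref{eq:skew}, where the entry $\la^n$ in position $(i,j)$ has weight $d_i+d_j+n$.

On the other hand, such an entry of $\hat p$ corresponds to $p_{ij}=n!\,z^{-n-1}$. Since $D^i_\mu$ raises weights by $d_i-1$, it contributes to \eqref{eq:Xp}, for $a,b\in\g$, a polynomial of the same weight $d_i+d_j+n$. Therefore, \eqref{eq:count} is an injective graded map between spaces whose components have equal finite dimensions. It is bijective, and the proof is complete.
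\end{proof}

\subsection{Cohomology of the simple quotient}

For $\mathbf a=(a_1,\dots,a_\ell)$ in the maximal ideal of a local Artinian algebra $A$, let
\begin{equation}\label{eq:La}
L(\mathbf a)=(V\otimes A)\big/\big\langle S_1-a_1\vac,\dots,S_\ell-a_\ell\vac\big\rangle
\end{equation}
be the quotient by the vertex algebra ideal generated by the indicated elements. It is equal to $V\otimes_\z A$, for the homomorphism $\z\to A$ sending $S_i$ to $a_i$ and the derivatives of $S_i$ to $0$. By (F2), it is free over $A$, so it is a deformation of $L$.

\begin{theorem}\label{thm:crit}
The map $\C^\ell\to H^2(L_{-\hv})$, which sends $\mathbf c$ to the class of $L(\eps\mathbf c)$, is an isomorphism. The images of the standard basis vectors have degrees $-d_1,\dots,-d_\ell$.
\end{theorem}
\begin{proof}
Let $E$ be an extension of $L$ by $L$, and let $E'=V\times_LE$ be its pullback to $V$. The element $(S_l,0)\in E'$ is a central lift of $S_l$. Hence $\theta(E')=0$, and $E'$ is trivial by Proposition \ref{prop:theta}. It follows that $\rho(E)=\rho(E')=0$. By Proposition \ref{prop:exact},
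\[
H^2(L)=\Coker\big(\Der(V,L)\to\Hom_V(\m V,L)\big)\,.
\]

A homomorphism $f\colon\m V\to L$ is determined by the elements $f(S_i)$. They lie in $L^{\g[t]}$, so $f(S_i)=c_i\vac$ by Lemma \ref{lem:critcur}. Every $\mathbf c\in\C^\ell$ occurs: the corresponding $f$ is the restriction to $\m V$ of the map $V\to L(\eps\mathbf c)$, and $E_f=L(\eps\mathbf c)$. Thus $\Hom_V(\m V,L)$ has a basis of $\ell$ elements, of degrees $-d_i\leq-2$.

Finally, a derivation $V\to L$ is determined by its values on the currents, which have weight $1$. Hence it has no components of degree less than $-1$, and the map $\Der(V,L)\to\Hom_V(\m V,L)$ is zero.
\end{proof}

Theorems \ref{thm:noncrit} and \ref{thm:crit} together prove formula \eqref{eq:main}.

\section{Deformations of affine vertex algebras and their extensions}\label{sec:7}

\subsection{Deformations of higher order}

Let $A$ be a local Artinian algebra, with maximal ideal $\mathfrak n$ and residue field $\C$. A \emph{deformation} of $L_k$ over $A$ is a vertex algebra $E$, free over $A$, with an isomorphism $E/\mathfrak nE\simeq L_k$. No grading on $E$ is required.

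\begin{theorem}\label{thm:artin}
Every deformation of $L_k$ over $A$ is isomorphic to:
\begin{enumerate}[(a)]
\item $V^{k+a}$ for some $a\in\mathfrak n$, if $N_k=0$;
\item $L_k\otimes A$, if $N_k\neq0$ and $k\neq-\hv$;
\item $L(\mathbf a)$ for some $a_1,\dots,a_\ell\in\mathfrak n$, if $k=-\hv$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $\dim A$. Let $J\subset\mathfrak n$ be a one-dimensional ideal. By the inductive assumption, $E/JE$ belongs to the indicated family. Lifting its parameters to $A$, we obtain a member $E'$ of the family and an isomorphism $E/JE\simeq E'/JE'$.

As $A[\dd]$-modules, $E$ and $E'$ are direct sums of $A\vac$ and a free module, as one sees by lifting a basis. Hence, this isomorphism lifts to an isomorphism of $A[\dd]$-modules preserving the vacuum. The difference of the two products is then a $2$-cocycle of $L_k$ with values in $L_k\otimes J$.

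By Theorems \ref{thm:noncrit} and \ref{thm:crit}, we can make its class vanish by adding elements of $J$ to the parameters. If it is the coboundary of $\psi\colon L_k\to L_k\otimes J$, then one of the maps $1\pm\psi$ is an isomorphism $E\to E'$.
\end{proof}

\subsection{Application to self-dual vertex operator algebras}\label{sec:app}

Let $U=\bigoplus_{n\geq0}U_n$ be a vertex operator algebra with $U_0=\C\vac$, which contains $L_k$ as a graded subalgebra. The conformal vector of $U$ need not lie in $L_k$.

Let $E$ be a graded first-order deformation of $U$. By Whitehead's lemma, the map $\g\to U_1$ lifts to a Lie algebra homomorphism $\g\to E_1$. Since $\g$ has a unique invariant form up to a scalar, the lifted currents satisfy \eqref{eq:aff} with some level $k+c\eps$.

\begin{corollary}\label{cor:ext}
Suppose that $N_k\neq0$ and that $U$ has a non-degenerate invariant bilinear form. Then $c=0$ for every graded first-order deformation of\/ $U$.
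\end{corollary}
\begin{proof}
Since $U$ is self-dual and $U_0=\C\vac$, the elements of $U_1$ are quasi-primary. Thus the adjoint of $a_{(m)}$ is $-a_{(-m)}$ for $a\in\g$. The radical of the restriction of the form to $L_k$ is a graded ideal not containing $\vac$, so it is zero. Hence $U=L_k\oplus L_k^\perp$ as a graded $\hg$-module, and Proposition \ref{prop:level} applies.
\end{proof}

\begin{thebibliography}{BDSHK19}

\bibitem[BDSHK19]{BDSHK19}
B.~Bakalov, A.~De Sole, R.~Heluani, V.G.~Kac,
\emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology},
Japan. J. Math. \textbf{14} (2019), 249--342.

\bibitem[BDSK21]{BDSK21}
B.~Bakalov, A.~De Sole, V.G.~Kac,
\emph{Computation of cohomology of vertex algebras},
Japan. J. Math. \textbf{16} (2021), 81--154.

\bibitem[BKV99]{BKV99}
B.~Bakalov, V.G.~Kac, A.A.~Voronov,
\emph{Cohomology of conformal algebras},
Comm. Math. Phys. \textbf{200} (1999), 561--598.

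\bibitem[BD04]{BD04}
A.~Beilinson, V.~Drinfeld,
\emph{Chiral algebras},
Amer. Math. Soc. Colloq. Publ. \textbf{51}, 2004.

\bibitem[Bor01]{Bor01}
R.~Borcherds,
\emph{Quantum vertex algebras},
Adv. Stud. Pure Math. \textbf{31} (2001), 51--74.

\bibitem[BN26]{BN26}
D.~Butson, S.~Nair,
\emph{On the deformation theory of chiral quantizations},
arXiv:2606.27341.

\bibitem[DSKV16]{DSKV16}
A.~De Sole, V.G.~Kac, D.~Valeri,
\emph{Structure of classical (finite and affine) $W$-algebras},
J. Eur. Math. Soc. \textbf{18} (2016), 1873--1908.

\bibitem[EF01]{EF01}
D.~Eisenbud, E.~Frenkel,
Appendix to: M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities},
Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[FF92]{FF92}
B.~Feigin, E.~Frenkel,
\emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras},
Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 197--215.

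\bibitem[Fre07]{Fre07}
E.~Frenkel,
\emph{Langlands correspondence for loop groups},
Cambridge Univ. Press, 2007.

\bibitem[FG04]{FG04}
E.~Frenkel, D.~Gaitsgory,
\emph{$D$-modules on the affine Grassmannian and representations of affine Kac--Moody algebras},
Duke Math. J. \textbf{125} (2004), 279--327.

\bibitem[FT06]{FT06}
E.~Frenkel, C.~Teleman,
\emph{Self-extensions of Verma modules and differential forms on opers},
Compos. Math. \textbf{142} (2006), 477--500.

\bibitem[GK07]{GK07}
M.~Gorelik, V.G.~Kac,
\emph{On simplicity of vacuum modules},
Adv. Math. \textbf{211} (2007), 621--677.

\bibitem[Hua14]{Hua14}
Y.-Z.~Huang,
\emph{First and second cohomologies of grading-restricted vertex algebras},
Comm. Math. Phys. \textbf{327} (2014), 261--278.

\bibitem[KK79]{KK79}
V.G.~Kac, D.A.~Kazhdan,
\emph{Structure of representations with highest weight of infinite-dimensional Lie algebras},
Adv. Math. \textbf{34} (1979), 97--108.

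\bibitem[KQ24]{KQ24}
V.~Kovalchuk, F.~Qi,
\emph{First-order deformations of freely generated vertex algebras},
preprint, 2024.

\bibitem[Li07]{Li07}
H.~Li,
\emph{A smash product construction of nonlocal vertex algebras},
Commun. Contemp. Math. \textbf{9} (2007), 605--637.

\bibitem[LQ26]{LQ26}
A.R.~Linshaw, F.~Qi,
\emph{Deformation rigidity of some simple affine VOAs},
arXiv:2601.12017.

\bibitem[PR26]{PR26}
F.K.~Popov, L.~Rastelli,
\emph{Vertex operator algebras in Lean: a formal library and its companion book},
arXiv:2611.06616.

\bibitem[Tam02]{Tam02}
D.~Tamarkin,
\emph{Deformations of chiral algebras},
Proceedings of the ICM (Beijing, 2002), Vol.~II, 105--116.

\end{thebibliography}

\end{document}
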